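\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Basins of multi-resonant biholomorphisms]
{Basins and Fatou coordinates of multi-resonant biholomorphisms:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bracci, Raissy and Zaitsev that a
parabolically attracting multi-resonant germ of weighted order $k$ has $k$
disjoint basins of attraction, each carrying a Fatou coordinate. The basins
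come from a time-dependent rescaling, which turns the characteristic
direction into a sink. The Fatou coordinate comes from one triangular linear
system and the mean value property. No result on parabolic dynamics is
assumed.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the main theorem of Bracci, Raissy and
Zaitsev \cite{BRZ}, which links the work of Bracci and Zaitsev \cite{BZ} on
one-resonant germs with that of Hakim \cite{Ha,Ha1} on germs tangent to the
identity. We begin with the definitions of \cite{BRZ}. Throughout,
$\N=\{0,1,\ldots\}$.

Consider a germ $F$ of biholomorphism of $(\C^n,0)$ with
$dF_0=\mathrm{Diag}(\lambda_1,\ldots,\lambda_n)$. It is {\sl $m$-resonant
with respect to $\lambda_1,\ldots,\lambda_r$} if there are $\Q$-linearly
independent multi-indices
$P^i=(p^i_1,\ldots,p^i_n)\in\N^r\times\{0\}^{n-r}$, $i=1,\ldots,m$, such
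that for $j\le r$ and $L\in\N^n$ with $|L|\ge2$,
\begin{equation}\label{res}
\lambda^L=\lambda_j\iff L-e_j\in\N P^1+\cdots+\N P^m .
\end{equation}
Here $e_j$ is the $j$-th unit vector. Put
$\pi(z):=(z^{P^1},\ldots,z^{P^m})$. The Poincar\'e--Dulac theorem
\cite[Chapter 5]{Ar} says that a formal change of coordinates removes from
the $j$-th component of $F$, for every $j$, all monomials $z^L$ with
$\lambda^L\ne\lambda_j$. By \eqref{res}, the resulting normal form $G$
satisfies
\[
G_j(z)=\lambda_jz_j\bigl(1+g_j(\pi(z))\bigr),\qquad j=1,\ldots,r,
\]
where the $g_j$ are formal power series in $u\in\C^m$ without constant term.
The lowest degree $k$ occurring in $g_1,\ldots,g_r$ is the {\sl weighted
order} of $F$. Let $a_j$ be the homogeneous part of degree $k$ of $g_j$, and
define $H=(H_1,\ldots,H_m)$ by
\[
H_i(u):=u_i\sum_{j=1}^r p^i_j\,a_j(u).
\]
The map $u\mapsto u+H(u)$ is a {\sl parabolic shadow} of $F$. We write
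$\widetilde H$ for the rational self-map of $\CP^{m-1}$ induced by $H$. The
germ $F$ is {\sl parabolically attracting} if, for some normal form $G$,
there is $v\in\C^m\setminus\{0\}$ such that:
\begin{enumerate}
\item[(A)] $H(v)=-v/k$;
\item[(B)] the eigenvalues of $\frac1k(d\widetilde H_{[v]}-\id)$, called the
{\sl directors} of $[v]$, have positive real part;
\item[(C)] $\Re a_j(v)<0$ for $j=1,\ldots,r$.
\end{enumerate}
Finally, a {\sl basin of attraction} is a non-empty open set $B$, possibly
disconnected, on which $F$ is defined, such that $F(B)\subset B$ and the
iterates $F^{\circ q}$ tend to $0$ at each point of $B$.

\begin{theorem}[{\cite[Theorem 1.1]{BRZ}}]\label{main}
Suppose that $F$ is $m$-resonant with respect to
$\lambda_1,\ldots,\lambda_r$, has weighted order $k$ and is parabolically
attracting, with $|\lambda_j|=1$ for $j\le r$ and $|\lambda_j|<1$ for $j>r$.
Then $F$ has $k$ pairwise disjoint basins of attraction whose boundaries
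contain $0$. Each of them carries a {\sl Fatou coordinate}, that is, a
holomorphic function $\psi$ with
\[
\psi\circ F=\psi+1.
\]
\end{theorem}

The basins we construct contain those of \cite{BRZ}, so $\psi$ is a Fatou
coordinate on the latter as well (Section \ref{compare}).

The proof in \cite{BRZ} starts from Hakim's parabolic domains and estimates.
It then controls in turn a sectorial variable, the transverse variables of a
blow-up, and the size of $z$ relative to the sectorial variable. Raissy and
Vivas \cite{RV} follow the same scheme, and \cite{BRS,Rep} take their local
basins from \cite{BZ}. From \cite{BZ,BRZ} we keep the projection $\pi$ and
the idea of bounding $z$ by a small power of $\pi(z)$, which makes the
non-normalized tail of $F$ negligible. The rest is replaced by two
observations.

First, it is easier to compare all quantities with a real time $t$ than with
each other. In the variable $w=t^{1/k}\pi(z)$, the map $F$ acts, up to a
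small error, as an Euler step of length $1/t$ for the vector field
$H(w)+w/k$. Conditions (A) and (B) say that $v$ is a sink of this field, and
invariance reduces to a contraction estimate in a ball.

Second, the equation $\psi\circ F-\psi=1$ has resonances of its own, which
produce logarithms. They disappear when $1$ is replaced by $x^s$, where $x$
is a linear form in $\pi(z)$ and $s\in\C$ is generic. One linear system then
solves the equation to any order, and averaging over a circle $|s|=\sigma$
turns $x^s$ back into $1$. This handles all weighted orders and directors at
once. It also avoids an expansion used in \cite{BRZ} which does not hold in
general (Section \ref{example}).

Both devices are borrowed from differential equations. The rescaling is the
usual way to study power-law solutions of homogeneous systems (see
\cite{KF}), and moving an exponent off resonance is the method of Frobenius
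\cite{Fr}. I have not seen them applied to Theorem \ref{main}.

\medskip

Section \ref{preli} contains two lemmas on germs tangent to the identity, and
Section \ref{multi} two facts about multi-resonant germs. Theorem \ref{main}
is proved in Section \ref{dyn}, as Theorem \ref{basins} and Proposition
\ref{fatou}. Section \ref{final} makes the comparison with \cite{BRZ} and is
not needed for the proof.

\section{Preliminaries on characteristic directions}\label{preli}

In this section
\[
\Phi(u)=u+H(u)+O(\|u\|^{k+2})
\]
is a holomorphic germ at $0\in\C^m$, with $H$ homogeneous of degree
$k+1\ge2$, and $v\ne0$ satisfies (A). The dynamics of $\Phi$ along $[v]$ was
described by \'Ecalle \cite{Ec} and Hakim \cite{Ha,Ha1}. Full proofs of
Hakim's results, including her construction of Fatou coordinates, are given
by Arizzi and Raissy \cite{AR}. The two lemmas below take the place of that
theory. Set
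\[
X(w):=H(w)+w/k,\qquad\text{so that}\quad X(v)=0.
\]

\begin{lemma}\label{sink}
If {\rm(B)} holds, there are a Hermitian product on $\C^m$ and $c>0$ such
that $\Re\langle X(w),w-v\rangle\le-c\|w-v\|^2$ for all $w$ near $v$.
\end{lemma}

\begin{proof}
Euler's identity gives $dX_v(v)=(k+1)H(v)+v/k=-v$. The map $-kH$ lifts
$\widetilde H$ and fixes $v$, so $-k\,dH_v$ induces $d\widetilde H_{[v]}$ on
$\C^m/\C v\cong T_{[v]}\CP^{m-1}$. Hence $dX_v$ induces
$-\frac1k(d\widetilde H_{[v]}-\id)$ on this quotient, and all eigenvalues of
$dX_v$ have negative real part. Take a Jordan basis for $dX_v$, scaled so
that the off-diagonal entries are small, and declare it orthonormal. Then
$\Re\langle dX_v\xi,\xi\rangle\le-2c\|\xi\|^2$ for some $c>0$ and all $\xi$.
The lemma follows from $X(v+\xi)=dX_v\xi+O(\|\xi\|^2)$.
\end{proof}

Fix a linear form $x$ on $\C^m$ with $x(v)=1$. Where $x=x(u)\neq0$ we use
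Hakim's coordinates
\[
\eta=(x,y)\in\C\times\ker x,\qquad u=x\cdot(v+y).
\]
Complex powers are always principal values.

\begin{lemma}\label{approx}
For each integer $l\ge1$ there is a holomorphic function $\varphi$ on
$\{u:x(u)\notin(-\infty,0]\}$ such that, for $\Re x>0$ and $\eta$ small,
\[
\varphi(\Phi(u))-\varphi(u)=1+O(|x|^{-1}\|\eta\|^l),\qquad
d\varphi_u=O(|x|^{-k-2}).
\]
\end{lemma}

\begin{proof}
Let $\OO$ be the ring of holomorphic germs at $\eta=0$ and $\mm$ its maximal
ideal. Let $\eta'=(x',y')$ be the coordinates of $\Phi(u)$, and put
$\omega:=x'/x$. With $w=v+y$, the identity $X(v)=0$ gives
\[
\Phi(u)/x=w+x^kH(w)+O(x^{k+1})\equiv(1-x^k/k)\,w \pmod{x^k\mm}.
\]
Applying the linear form, and then dividing by $\omega$, we get
\begin{equation}\label{cong}
\omega\equiv1-x^k/k,\qquad \eta'\equiv\eta \pmod{x^k\mm}.
\end{equation}
For $s\in\C$ we can therefore define linear operators on $\OO$ by
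\[
Sh:=\frac{h(\eta')-h(\eta)}{x^k},\qquad
T_sh:=\frac{\omega^{s-k}h(\eta')-h(\eta)}{x^k}.
\]
They are related by
\[
T_sh=Sh+\frac{\omega^{s-k}-1}{x^k}\,(h+x^kSh).
\]
By \eqref{cong} and Taylor's formula, $S$ preserves every $\mm^d$, and the
last fraction equals $1-s/k$ at $\eta=0$. Thus
\[
T_sh\equiv Sh+(1-s/k)h\pmod{\mm^{d+1}}\qquad\text{for } h\in\mm^d,\ d\ge0.
\]
Consequently, on the finite-dimensional space $\OO/\mm^l$, with the monomials
ordered by degree, $T_s$ and $S+(1-s/k)\id$ are block triangular with the
same diagonal blocks. So $T_s$ is invertible there for all but finitely many
$s$. Choose a circle $|s|=\sigma$, $0<\sigma<1$, avoiding these values. For
$s$ on it, let $h_s$ be the polynomial of degree less than $l$ with
\[
T_sh_s=1+O(\|\eta\|^l).
\]
This estimate is uniform in $s$, because $(T_sh_s)(\eta)$ is holomorphic in
$(s,\eta)$ near the compact set $\{|s|=\sigma\}\times\{0\}$.

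Put $\varphi_s(u):=x^{s-k}h_s(\eta)$. For $\Re x>0$ and $\eta$ small we have
$\Re\omega>0$, hence $(x')^{s-k}=x^{s-k}\omega^{s-k}$. We also have
$|x^s|\le e^{\pi/2}|x|^{-1}$. Therefore
\[
\varphi_s(\Phi(u))-\varphi_s(u)=x^s\,T_sh_s=x^s+O(|x|^{-1}\|\eta\|^l).
\]
Moreover $d\varphi_s=O(|x|^{-k-2})$ uniformly in $s$, since
$d\eta_u=O(|x|^{-1})$. The mean of the entire function $s\mapsto x^s$ over
the circle is $1$, so the mean $\varphi$ of the functions $\varphi_s$ has the
required properties.
\end{proof}

\section{Multi-resonant germs}\label{multi}

From now on $F$, $G$ and $v$ are as in the Introduction, and $\C^n$ carries
the maximum norm. Let $l>k$ be an integer, and let $\hat g_j$ be the Taylor
polynomial of $g_j$ of degree $l$. Truncating the formal conjugacy between
$F$ and $G$ gives holomorphic coordinates in which
\begin{equation}\label{normal}
\begin{aligned}
F_j(z)&=\lambda_jz_j\bigl(1+\hat g_j(\pi(z))\bigr)+O(\|z\|^l),&& j\le r,\\
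F_j(z)&=\lambda_jz_j+O(\|z\|^2),&& j>r.
\end{aligned}
\end{equation}
Put $\Phi_i(u):=u_i\prod_{j\le r}(1+\hat g_j(u))^{p^i_j}$. Since
$\lambda^{P^i}=1$ by \eqref{res}, we obtain
\begin{equation}\label{semi}
\pi(F(z))=\Phi(\pi(z))+O(\|z\|^l),\qquad \Phi(u)=u+H(u)+O(\|u\|^{k+2}).
\end{equation}
Note that $a_j$, $H$ and $v$ do not depend on $l$.

The next lemma will show that our basins are not empty.

\begin{lemma}\label{private}
Each monomial $z^{P^i}$ contains a variable $z_{j(i)}$ which occurs in no
$z^{P^h}$ with $h\ne i$.
\end{lemma}

\begin{proof}
If this fails for $i$, then $Q:=N\sum_{h\ne i}P^h-P^i$ lies in
$\N^n\setminus\{0\}$ for a large integer $N$. Since
$\lambda^{Q+e_1}=\lambda_1$, \eqref{res} gives $Q\in\N P^1+\cdots+\N P^m$.
This contradicts the linear independence of $P^1,\ldots,P^m$.
\end{proof}

\section{Dynamics of parabolically attracting germs}\label{dyn}

Give $\C^m$ the Hermitian product of Lemma \ref{sink}. By that lemma and (C),
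we can fix $\eps>0$ and then $0<\beta<1/(k\max_i|P^i|)$ such that, for
$\|w-v\|\le\eps$ and $j\le r$,
\begin{gather}
\Re\langle X(w),w-v\rangle\le-3\beta\|w-v\|^2,\qquad
\Re a_j(w)\le-3\beta,\label{choice}\\
|x(w)-1|\le 1/(2k).\label{cone}
\end{gather}
Fix an integer $l\ge5/\beta$ and use the coordinates \eqref{normal}. For real
$t,\rho>0$ define the open sets
\begin{gather*}
D(t,\rho):=\{z\in\C^n:\ \|z\|<t^{-\beta},\ \|t^{1/k}\pi(z)-v\|<\rho\},\\
B_v:=\bigcup_{t\ge t_0}D(t,\eps).
\end{gather*}
If $\zeta^k=1$, then by homogeneity (A)--(C), \eqref{choice} and \eqref{cone}
remain true with $\zeta v$ and $\zeta^{-1}x$ in place of $v$ and $x$. So the
sets $B_{\zeta v}$ are defined in the same coordinates, and whatever we prove
for $B_v$ holds for each of them.

\begin{theorem}\label{basins}
For $t_0$ large, the $k$ sets $B_{\zeta v}$, $\zeta^k=1$, are pairwise
disjoint basins of attraction whose boundaries contain $0$.
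\end{theorem}

\begin{proof}
Let $z\in D(t,\rho)$, where $t$ is large and $t^{-\beta}\le\rho\le\eps$. Put
\[
w:=t^{1/k}\pi(z),\qquad w':=(t+1)^{1/k}\pi(F(z)).
\]
We substitute $\pi(z)=t^{-1/k}w$ and $\|z\|^l\le t^{-5}$ in \eqref{semi} and
\eqref{normal}. With constants independent of $z$, $t$ and $\rho$, this gives
\begin{align*}
w'&=(1+1/t)^{1/k}\bigl(w+H(w)/t\bigr)+O(t^{-1-1/k})\\
  &=w+X(w)/t+O(t^{-1-1/k}),\\
F_j(z)&=\lambda_jz_j\bigl(1+a_j(w)/t\bigr)+O(t^{-1-1/k}),\qquad j\le r.
\end{align*}
Expanding squares and using \eqref{choice} and $X(w)=O(\|w-v\|)$, we find for
$t$ large
\[
\|w-v+X(w)/t\|\le(1-2\beta/t)\|w-v\|,\qquad |1+a_j(w)/t|\le1-2\beta/t.
\]
As $\beta<1/k$, for $t$ large the error terms are smaller than
$(\beta/t)\,t^{-\beta}\le(\beta/t)\rho$. Hence
\[
\|w'-v\|<(1-\beta/t)\rho,\qquad |F_j(z)|<(1-\beta/t)\,t^{-\beta}
\]
for $j\le r$. The second inequality also holds for $j>r$, because then
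$|F_j(z)|\le(|\lambda_j|+O(t^{-\beta}))\,t^{-\beta}$ and $|\lambda_j|<1$.
Since $1-\beta/t\le(1+1/t)^{-\beta}$, we have shown that
\[
F(D(t,\rho))\subset D\bigl(t+1,\ \rho\,t^\beta(t+1)^{-\beta}\bigr).
\]
The new radius lies between $(t+1)^{-\beta}$ and $\eps$, so we can iterate.
For $t_0$ large we get
\begin{equation}\label{orbit}
F^{\circ q}(D(t,\eps))\subset D\bigl(t+q,\ \eps\,t^\beta(t+q)^{-\beta}\bigr),
\qquad t\ge t_0,\ q\in\N.
\end{equation}
Thus $F(B_v)\subset B_v$ and $F^{\circ q}\to0$ on $B_v$.

To find a point of $B_v$, write $z=t^{-\beta}\gamma$. The equation
$t^{1/k}\pi(z)=v$ becomes
\[
\gamma^{P^i}=t^{\beta|P^i|-1/k}\,v_i,\qquad i=1,\ldots,m.
\]
Using Lemma \ref{private}, set $\gamma_j=1/2$ for
$j\notin\{j(1),\ldots,j(m)\}$ and solve the $i$-th equation for
$\gamma_{j(i)}$. The right-hand sides tend to $0$ as $t\to\infty$, so for $t$
large $\|\gamma\|<1$ and $z\in D(t,\eps)$. The orbit of this point tends to
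$0$, while $0\notin B_v$ by \eqref{cone}. Hence $0\in\partial B_v$.

Finally, \eqref{cone} gives
$|\arg(\zeta^{-1}x(\pi(z)))|\le\arcsin\frac1{2k}<\frac\pi k$ on
$B_{\zeta v}$, so the $k$ basins are disjoint.
\end{proof}

\subsection{The Fatou coordinate}

It remains to correct the approximate solution of Lemma \ref{approx} by a
telescoping series, as one does in dimension one (see, e.g., \cite{LY}).

\begin{proposition}\label{fatou}
Let $\varphi$ be given by Lemma \ref{approx} for the map $\Phi$ in
\eqref{semi} and the integer $l$ fixed above. Then
\[
\psi:=\lim_{q\to\infty}\bigl(\varphi\circ\pi\circ F^{\circ q}-q\bigr)
\]
exists and is holomorphic on $B_v$, and $\psi\circ F=\psi+1$.
\end{proposition}

\begin{proof}
By \eqref{cone}, $\varphi\circ\pi$ is holomorphic on $B_v$. Fix $t\ge t_0$,
and for $z\in D(t,\eps)$ put $u^{(q)}:=\pi(F^{\circ q}(z))$. By \eqref{orbit}
and \eqref{semi}, as $q\to\infty$ and uniformly in $z$,
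\begin{equation}\label{asym}
u^{(q)}=q^{-1/k}\bigl(v+O(q^{-\beta})\bigr),\qquad
u^{(q+1)}-\Phi(u^{(q)})=O(q^{-5}).
\end{equation}
So $u^{(q)}$ and all points of the segment from $\Phi(u^{(q)})$ to
$u^{(q+1)}$ have the form $q^{-1/k}(v+O(q^{-\beta}))$. At such points
$q^{1/k}x\to1$ and $\eta=O(q^{-\beta})$. Lemma \ref{approx} therefore gives
\begin{align*}
\varphi(\Phi(u^{(q)}))-\varphi(u^{(q)})-1&=O(q^{1/k-l\beta})=O(q^{-2}),\\
\varphi(u^{(q+1)})-\varphi(\Phi(u^{(q)}))&=O(q^{(k+2)/k-5})=O(q^{-2}).
\end{align*}
Adding these, we see that
$\sum_q\bigl(\varphi(u^{(q+1)})-\varphi(u^{(q)})-1\bigr)$ converges uniformly
on $D(t,\eps)$. These open sets cover $B_v$, so $\psi$ exists and is
holomorphic. Lastly,
$\psi(F(z))=\lim_q(\varphi(u^{(q+1)})-q)=\psi(z)+1$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Final remarks}\label{final}

\subsection{Comparison of the basins}\label{compare}

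Let $(x,y)$ be the coordinates of $\pi(z)$. The basin attached to $v$ in
\cite[Theorem 4.2]{BRZ} is defined by $\|z\|<|x|^{\beta'}$ together with
smallness conditions on $|x|$, $\arg x$ and $y$. There, $F_1,\ldots,F_r$ are
normalized up to an order $l'$ with $\beta'l'>k+1$. Normalizing them further
to reach \eqref{normal} moves $z$ and $\pi(z)$ only by
$O(\|z\|^{l'+1})=o(|x|)$. We are free to take $\beta<\beta'/k$. With
$t:=|x|^{-k}$ we then have, in the new coordinates,
\[
\|z\|=o(t^{-\beta}),\qquad t^{1/k}\pi(z)=\frac{x}{|x|}(v+y)+o(1).
\]
Thus that basin lies in $B_v$ once the bounds on $|x|$, $\arg x$ and $y$ are
small enough. More generally, the formula $\psi=\psi\circ F^{\circ q}-q$
extends $\psi$ to every basin all of whose orbits enter $B_v$.

\subsection{An example with a small director}\label{example}

Let $U_q$ be the value of $x^{-k}$ at $u^{(q)}$. The proof of
\cite[Proposition 4.3]{BRZ}, in the arXiv version, starts from an expansion
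$U_{q+1}=U_q+1+c/U_q+\cdots$ with summable remainder. This would make Lemma
\ref{approx} unnecessary, but it can fail under the hypotheses of Theorem
\ref{main}. Take $n=r=m=2$, $u=\pi(z)=(z_1^2,z_2^3)$ and
\[
F(z)=\Bigl(-z_1\bigl(1-\tfrac12(u_1+u_2)\bigr),\
e^{2\pi i/3}z_2\bigl(1-\tfrac25u_1\bigr)\Bigr).
\]
Here $k=1$ and $H(u)=(-u_1(u_1+u_2),-\frac65u_1u_2)$. The vector $v=(1,0)$
satisfies (A)--(C), with director $1/5$. Along an orbit in $B_v$ with
$z_2\ne0$, let $y_q$ be the value of $u_2/u_1$. From the formula for $F$ and
\eqref{asym},
\[
y_{q+1}/y_q=1-\frac1{5q}+O(q^{-1-\beta}),
\]
so $q^{1/5}y_q$ has a non-zero limit. The linear forms with $x(v)=1$ are
$x=u_1+bu_2$, $b\in\C$, and for these
\[
U_{q+1}-U_q-1=\frac{(1-\frac45b)\,y_q-b^2y_q^2}{(1+by_q)^2}+O(1/q).
\]
Whatever $b$ is, the modulus of the right-hand side is eventually at least a
positive multiple of $q^{-2/5}$, whereas $1/U_q=O(1/q)$.

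\end{document}
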